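\documentclass[prd,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{slashed}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Chiral vortical effect with arbitrary mass in general
stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the equilibrium axial current of free Dirac fermions with
arbitrary mass and chemical potential in a general stationary
spacetime. We obtain all terms through third order in gradients and
find that their coefficients are mass derivatives of the flat-space
vortical conductivity. We prove that the expansion continues to every
order, with error bounds that cover both massless fermions and cold
massive ones. The correction proportional to the scalar curvature
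found by Flachi and Fukushima is a special case, and in general the
curvature does not act as a mass shift. On the rotation axis of a
static spacetime we give the current exactly. Around a rotating
compact object we show that the temperature-independent part of the
current differs from the Chern-Simons current proposed as its proxy.
\end{abstract}
\maketitle

\section{Introduction}

Rotating fermionic matter carries an axial current along its
vorticity $\omega^\mu$. This chiral vortical effect (CVE) goes back to
Vilenkin~\cite{Vilenkin}. For a free Dirac field of mass $m$ in flat
space, the current $j_A=j_R-j_L$ is, to first order,
\begin{equation}
  j_A^\mu=\sigma\,\omega^\mu\;,\qquad
  \sigma=\frac{1}{6\pi^2}\int_m^\infty dE\,(E^2-m^2)^{3/2}\,
  \frac{d^2N}{dE^2}\;,
\label{eq:sigma}
\end{equation}
where $N(E)=n_F(E-\mu)+n_F(E+\mu)$ and $n_F(E)=1/(e^{E/T}+1)$. The
function $\sigma$ is smooth in $m^2$, with
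$\sigma=T^2/6+\mu^2/2\pi^2-m^2/4\pi^2+O(m^4)$. Its $T^2$ term has been
linked to the mixed gravitational anomaly~\cite{Landsteiner,Jensen},
which raises the question of how the current responds to curvature.

Flachi and Fukushima~\cite{FF} found, in this normalization,
\begin{equation}
  j_A^z=\biggl(\frac{T^2}{6}-\frac{m^2}{4\pi^2}
  -\frac{R}{48\pi^2}\biggr)\omega\;,
\label{eq:FF}
\end{equation}
and noted the agreement with the chiral gap effect,
$m^2\to m^2+R/12$~\cite{gap}. Their calculation applies on the rotation
axis, to linear order in $\omega$, for $m\ll T$, and for metrics with
flat $t$ and $z$ directions.

Later work has advanced in two directions. For massless fermions,
chiral kinetic theory was extended to second order under
gravity~\cite{Hayata}. The third-order current was deduced from the
anomaly and one flat-space coefficient, first in Ricci-flat
spacetimes~\cite{PTZ} and then in Einstein spacetimes~\cite{Khakimov}.
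For massive fermions the anomaly equation involves an unknown
condensate, and that argument is unavailable. The results we know of
beyond Eq.~\eqref{eq:FF} then rely on maximal symmetry, in flat
space~\cite{PTZflat,Palermo} or anti-de Sitter space~\cite{Ambrus}.

Here we remove the restrictions on the mass and on the geometry
together. Consider any smooth, globally hyperbolic spin spacetime with
a complete Killing field $K$, and a free Dirac gas in equilibrium with
respect to $K$. Let $x$ be any point where $K$ is future timelike. We
write $u^\mu$, $a^\mu$, $\omega^\mu$, $T$, and $\mu$ for the velocity,
acceleration, vorticity, temperature, and chemical potential at $x$.
The signature is $(-+++)$, with $R>0$ on a sphere and
$\epsilon_{0123}=1$. In an orthonormal rest frame we define the spatial
tensors
\begin{equation}
  q_i=R_{0i}\;,\qquad
  B_{ij}=\tfrac12\epsilon_{kl(i}R^{kl}{}_{j)0}\;,\qquad
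  \cC^i=\epsilon^{ijk}u^\nu\nabla_jR_{k\nu}\;,
\end{equation}
so that $B$ is the magnetic part of the Weyl tensor. Our main result,
derived in Secs.~\ref{sec:calc} and \ref{sec:rem}, is
\begin{equation}
  j_A^\mu=\sigma\,\omega^\mu-\frac{\sigma'}{6}X^\mu
  +\frac{m^2\sigma''}{6}Y^\mu
  -\frac{m^4\sigma'''}{3}a^2\omega^\mu+O(\Lambda^{-2})\;,
\label{eq:main}
\end{equation}
where a prime means $\partial/\partial m^2$ at fixed $T$ and $\mu$, and
\begin{align}
  X&=\bigl(\omega^2+3a^2-3R_{00}-\tfrac12R\bigr)\omega+2Ba
     +(\omega\cdot q)\,u-\cC\;,\label{eq:X}\\
  Y&=\bigl(\omega^2+3a^2-2R_{00}\bigr)\omega+2Ba+a\times q\;.
  \label{eq:Y}
\end{align}
The error estimate refers to the limit
\begin{equation}
  \Lambda=\max(T,\,m-|\mu|)\to\infty\;,\qquad
  m,\,|\mu|\le\kappa\Lambda\;,
\label{eq:regime}
\end{equation}
at fixed geometry, and is uniform for any fixed $\kappa$. At $\mu=0$,
for example, it is uniform in $0\le m/T<\infty$. We also prove that the
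expansion continues to all orders, with coefficients given by mass
derivatives of the flat-space pressure [Eq.~\eqref{eq:all}].

This generality is needed in the settings that motivate the CVE. The
interior of a star is not an Einstein space, its matter is accelerated,
and fermion masses are often comparable to the temperature. We discuss
the chiral gap effect and the anomaly in Sec.~\ref{sec:gap}, an exact
formula in Sec.~\ref{sec:axis}, and compact objects in
Sec.~\ref{sec:kerr}.

\section{Explicit Calculation}
\label{sec:calc}

We express the current through the field anticommutator along the orbit
of $K$ through $x$, and expand this anticommutator at short times. This
is a real-time counterpart of the image sums of
Refs.~\cite{Palermo,Ambrus}. Extracting spectral asymptotics from
short-time propagation is a classical idea, developed for stationary
spacetimes in Refs.~\cite{SZ,Islam}. The expansions used in this
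section are justified in Sec.~\ref{sec:rem}.

We normalize $K=u$ at $x$, so that the flow $\varphi_t$ of $K$ is
parametrized by proper time on the orbit. For an antisymmetric tensor
$Z$, regarded as a linear map, we set
$\hat Z=\frac14Z_{\mu\nu}\gamma^\mu\gamma^\nu$ and
$\tilde Z_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\lambda}Z^{\rho\lambda}$.
The Dirac matrices are real, with
$\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$, and
$[\hat Z,\slashed v]=\gamma\cdot Zv$. For $F_{\mu\nu}=\nabla_\nu K_\mu$
and a spatial vector $v$,
\begin{equation}
  Fu=a\;,\quad Fv=(a\cdot v)u+\omega\times v\;,\qquad
  \tilde Fu=\omega\;,\quad \tilde Fv=(\omega\cdot v)u-a\times v\;.
\end{equation}
An odd product of Dirac matrices is a vector plus a three-form. Let
$\cT$ be the linear map that annihilates vectors and dualizes
three-forms, normalized by
\begin{equation}
  \cT(\hat Z\slashed v)=\cT(\slashed v\hat Z)=\tfrac12\tilde Zv\;.
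\label{eq:T}
\end{equation}
The axial current is $\psi^\dagger\Sigma^\mu\psi$, where
$\Sigma^0=\gamma_5$ and $\Sigma^z=-i\gamma^1\gamma^2$. For odd $Q$ we
have $\tr(\Sigma^\mu Q\gamma_0)=4i\,\cT^\mu(Q)$. By covariance it is
enough to check this for $Q=\{\hat Z,\slashed u\}=-i\Sigma^z\gamma_0$,
with $Z$ the unit rotation about the $z$ axis.

The flow acts unitarily, as $e^{-iHt}$, on the solutions of
$(\slashed\nabla+m)\psi=0$. The equilibrium state is the quasifree state
with occupation numbers $n_F(H-\mu)$, which is defined even if $K$ is
spacelike elsewhere. The anticommutator
$\{\psi(\varphi_tx),\psi^\dagger(x)\}$, with the first spinor carried
back to $x$ by the flow, is
\begin{equation}
  A(t)=\int e^{-iEt}\,d\Pi(E)
  =\cL(t)^{-1}(\slashed\nabla-m)\Delta(\varphi_tx,x)\,\gamma_0\;.
\label{eq:A}
\end{equation}
Here $\Pi$ is the positive, matrix-valued spectral measure of $H$ at
$x$, and $\cL$ is the Lie transport of spinors. The function $\Delta$
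is the retarded minus the advanced Green function of $-\Box+R/4+m^2$.
It is even in the Dirac matrices, so the explicit mass term drops out
of the axial trace. With $\rho^\mu=\tr(\Sigma^\mu\Pi)$ we get
\begin{equation}
  \Phi(t)\equiv\cT\bigl(\cL^{-1}\slashed\nabla\Delta\bigr)
  =\frac{1}{4i}\int e^{-iEt}\,d\rho=-\frac14\int\sin(Et)\,d\rho\;.
\end{equation}
The last step holds because $\Phi$ and $\rho$ are real, which forces
both to be odd. The symmetrically ordered current, split by a time $s$,
is therefore
\begin{equation}
  W(s)=\int\bigl[n_F(E-\mu)-\tfrac12\bigr]\cos(Es)\,d\rho
  =2\,\mathrm{P}\!\!\int dt\,\cK(t)\,\Phi(s+t)\;,\qquad
  \cK(t)=\frac{T\cos\mu t}{\sinh\pi Tt}\;,
\label{eq:W}
\end{equation}
where we used $\int dt\,\cK(t)\sin Et=1-N(E)$.

At short times $\Delta$ has the Hadamard series
$\sum_{k\ge0}U_kD_k(\tau)$. The $U_k$ are the mass-independent
heat-kernel coefficients, including the Van Vleck factor~\cite{Parker},
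$\tau$ is the signed geodesic proper time from $x$, and
\begin{equation}
  D_k(t)=\int_m^\infty dE\,d_k(E)\sin Et\;,\qquad
  d_k=\frac{(E^2-m^2)^{1/2-k}}{4\pi^{3/2}\,\Gamma(\frac32-k)}\;.
\end{equation}
These are distributions, defined for all integers $k$ and extended to
$m=0$ by continuity. Differentiation, integration by parts, and scaling
give, respectively,
\begin{equation}
  D_k'=-D_{k+1}\;,\qquad
  \partial_tD_k=\tfrac12tD_{k-1}\;,\qquad
  t^2D_{k-1}=4(k-1)D_k-4m^2D_{k+1}\;.
\label{eq:rec}
\end{equation}
Let $y(t)$ be the orbit in normal coordinates at $x$, so that
$\tau^2=-y^2$. The vector $y/t$ is smooth and timelike. A smooth boost
therefore shows that $D_k$ and its gradient restrict to the orbit as
$D_k(\tau)$ and $-\frac12y_\mu D_{k-1}(\tau)$, singular parts included.
With $U_{-1}=0$, this gives
\begin{equation}
  \Phi\sim\sum_{k\ge-1}b_k(t)D_k(\tau)\;,\qquad
  b_k=\cT\Bigl[\cL^{-1}\bigl(\slashed\nabla U_k
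  -\tfrac12\slashed y\,U_{k+1}\bigr)\Bigr]\;.
\label{eq:series}
\end{equation}

We renormalize by Hadamard point splitting along the orbit. If
$\bar D_k$ denotes $D_k$ with the sine replaced by a cosine,
\begin{equation}
  j_A=\lim_{s\to0}\bigl[W(s)-\bar\Phi(s)-\bar\Phi(-s)\bigr]\;,\qquad
  \bar\Phi=b_{-1}\bar D_{-1}(\tau)+b_0\bar D_0(\tau)\;.
\label{eq:ren}
\end{equation}
We shall see that $b_{-1}$, $b_0$, and $b_1$ vanish at $t=0$. The limit
is thus unaffected by the logarithmic terms with $k\ge1$, by the smooth
parts of $\bar D_k$, and by the renormalization scale.

Assign weight 1 to $F$ and weight $2+j$ to the $j$th derivative of the
curvature. The Killing identity $\nabla_vF=R(v,K)$, where $R(v,K)$ is
the curvature operator, expresses all higher derivatives of $K$ in these
terms. We need $\Phi$ through weight 3. Since $\cT$ annihilates vectors,
scalar and vector factors are needed only through weight 2.

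In normal coordinates $K=u+Fy+\frac13R(y,u)y+\cdots$, and the last term
vanishes for $y\parallel u$. Through weight 2,
\begin{equation}
  y=tu+\tfrac12t^2Fu+\tfrac16t^3F^2u\;,\qquad
  \tau^2=t^2+\tfrac1{12}a^2t^4\;.
\end{equation}
In the frame $e_\mu$ that is parallel along radial geodesics, the spin
connection is
\begin{equation}
  \Gamma_\mu=\tfrac12\hat R(y,e_\mu)
  +\tfrac13\nabla_y\hat R(y,e_\mu)+\cdots\;.
\label{eq:conn}
\end{equation}
Thus $\dot y^\mu\Gamma_\mu=\frac14t^2\hat R(u,a)$ through weight 3.
Lie transport obeys $\nabla_K\psi=\hat F\psi$, and $F$ is parallel along
the orbit by the Killing identity. Hence
\begin{equation}
  \cL^{-1}=e^{-t\hat F}
  \bigl[1+\tfrac1{12}t^3\hat R(u,a)+\cdots\bigr]\;.
\label{eq:L}
\end{equation}

To evaluate $b_{-1}$, put $\cA=\{\hat F,\,\cdot\,\}$ and
$z=e^{-tF/2}y=tu+\frac1{24}t^3F^2u$, so that
$e^{-t\hat F}\slashed y=e^{-t\cA/2}\slashed z$. The scalar part of
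$\hat F^2$ is $(a^2-\omega^2)/4$, and its pseudoscalar part anticommutes
with vectors. On vectors we therefore have
$\cA^2=2\{\hat F^2,\,\cdot\,\}-F^2=a^2-\omega^2-F^2$. Only odd powers of
$\cA$ survive $\cT$, and
\begin{equation}
  \cT\bigl(e^{-t\hat F}\slashed y\bigr)
  =-\frac t2\tilde F\Bigl[1+\frac{t^2}{24}(a^2-\omega^2-F^2)\Bigr]z
  =-\frac{t^2}{2}\Bigl[1+\frac{t^2}{24}(a^2-\omega^2)\Bigr]\omega\;.
\end{equation}
For the curvature term in Eq.~\eqref{eq:L} we use
$\frac12\epsilon_{ikl}R^{kl}{}_{j0}=B_{ij}+\frac12\epsilon_{ijk}q_k$,
which gives $\cT[\hat R(u,a)\slashed u]=\frac12Ba+\frac14a\times q$.
Finally, $U_0$ is the scalar $1+\frac1{12}R_{\mu\nu}y^\mu y^\nu+\cdots$.
Collecting these factors,
\begin{equation}
  b_{-1}=\frac{t^2}{4}\omega-\frac{t^4}{96}V_1\;,\qquad
  V_1=(\omega^2-a^2-2R_{00})\,\omega+2Ba+a\times q\;.
\label{eq:V1}
\end{equation}

For $b_0$ we need the transport equation
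$(1+y\cdot\partial)(U_0^{-1}U_1)=U_0^{-1}(\Box-R/4)U_0$. Through weight
3, the only nonscalar term on its right side is
$\partial^\mu\Gamma_\mu=\frac13\hat\Theta(y)$, where the Bianchi
identity gives
\begin{equation}
  \Theta(y)_{\alpha\beta}=y^\nu\nabla^\mu R_{\alpha\beta\nu\mu}
  =y^\nu(\nabla_\beta R_{\nu\alpha}-\nabla_\alpha R_{\nu\beta})\;.
\end{equation}
So $U_1=-\frac1{12}R+\frac16\hat\Theta(y)$, apart from a scalar of
weight 3. The totally antisymmetric part of $\Theta$ vanishes, which
proves $b_1(0)=0$. Using Eq.~\eqref{eq:conn} and
$\gamma^\mu\hat R(y,e_\mu)=-\frac12R_{\mu\nu}y^\mu\gamma^\nu$, we find,
apart from a vector of weight 3,
\begin{equation}
  \slashed\nabla U_0-\tfrac12\slashed y\,U_1
  =-\tfrac1{12}G_{\mu\nu}y^\mu\gamma^\nu
   -\tfrac1{12}\slashed y\,\hat\Theta(y)\;,
\end{equation}
with $G$ the Einstein tensor. Since $\tilde\Theta(u)u=\cC$,
\begin{equation}
  b_0=\frac{t^2}{24}V_0\;,\qquad
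  V_0=\tilde FGu-\cC
  =-\bigl(R_{00}+\tfrac12R\bigr)\omega+(\omega\cdot q)u
   -a\times q-\cC\;.
\label{eq:V0}
\end{equation}
Equation~\eqref{eq:rec} also gives
$D_{-1}(\tau)=D_{-1}(t)+\frac1{48}a^2t^4D_{-2}(t)+\cdots$. The terms of
weight 1 and 3 in $\Phi$ are therefore
\begin{equation}
  \Phi_1=\frac{t^2D_{-1}}{4}\,\omega\;,\qquad
  \Phi_3=\frac{t^2D_0}{24}V_0-\frac{t^4D_{-1}}{96}V_1
  +\frac{t^6D_{-2}}{192}a^2\omega\;.
\label{eq:Phi3}
\end{equation}

It remains to perform the thermal integrals. Each term in
Eq.~\eqref{eq:Phi3} has the form $\phi=\int dE\,f(E)\sin Et$, with a
distribution $f$ supported in $E\ge m$. Multiplication by $t^2$ acts on
$f$ as $-\partial_E^2$. In Eq.~\eqref{eq:W} such a term becomes
$2\int dE\,f(1-N)\cos Es$, and the subtraction~\eqref{eq:ren} removes
the 1. Its contribution to the current is
$\langle\phi\rangle\equiv-2\int dE\,fN$. In particular
$\langle t^2D_{-1}\rangle=4\sigma$. The recurrences~\eqref{eq:rec} then
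give
\begin{align}
  \langle t^2D_0\rangle&=-4\sigma'\;,\notag\\
  \langle t^4D_{-1}\rangle&=-4\langle t^2D_0+m^2t^2D_1\rangle
   =16(\sigma'-m^2\sigma'')\;,\notag\\
  \langle t^6D_{-2}\rangle&=\langle-8t^4D_{-1}+16m^4t^2D_2\rangle
   =-128(\sigma'-m^2\sigma'')-64m^4\sigma'''\;,
\end{align}
for $m>0$, and for $m=0$ by continuity. Thus
$\langle\Phi_1\rangle=\sigma\omega$ and
\begin{equation}
  j^{(3)}\equiv\langle\Phi_3\rangle=-\frac{\sigma'}{6}V_0
  -\frac{\sigma'-m^2\sigma''}{6}\bigl(V_1+4a^2\omega\bigr)
  -\frac{m^4\sigma'''}{3}a^2\omega\;.
\label{eq:j3}
\end{equation}
These are the terms in Eq.~\eqref{eq:main}, with $Y=V_1+4a^2\omega$ and
$X=V_0+Y$.

\section{Estimate of the Remainder}
\label{sec:rem}

We now justify the expansion and bound its error. We use a fixed length
of the geometry as the unit, and constants $C$ are independent of $m$,
$T$, and $\mu$.

First we control $A(t)$ at long times. Since $K$ is timelike near $x$,
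the generator $H$ is there an elliptic first-order operator on a Cauchy
surface. The mass enters linearly, in its zeroth-order term. Let $\psi$
lie in the spectral subspace $|H|\le E$. Two applications of the
interior elliptic estimate, followed by the Sobolev inequality in three
dimensions, give $|\psi(x)|\le C(1+E+m)^2\|\psi\|$. Hence
\begin{equation}
  \tr\Pi([-E,E])\le C(1+E+m)^4\;.
\label{eq:growth}
\end{equation}
So $A$ and $\Phi$ are tempered distributions, with bounds polynomial
in $m$.

Next we need the series~\eqref{eq:series} uniformly in $m$. We use the
following theorem (Sec.~2.5 of Ref.~\cite{BGP}). For a normally
hyperbolic operator on a sufficiently small neighborhood, and for any
$j$, the retarded or advanced Green function differs from its Hadamard
series, truncated at a sufficiently high order, by a function of class
$C^j$. We apply it to $-\Box-\partial_\xi^2+R/4$, where $\xi$ is an
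extra flat coordinate. The coefficients are the same $U_k$, and
integration against $e^{im\xi}$ returns $\Delta$ and the $D_k$. (This is
Hadamard's method of descent.) The five-dimensional remainder vanishes
outside the causal cone, so all its derivatives through order $j$ vanish
at the tip. Above the orbit its support has $|\xi|\le|\tau|$. The
truncation error in Eq.~\eqref{eq:series} is therefore at most
$C|t|^j$, with $j$ as large as we wish and $C$ independent of $m$.

We then expand the finitely many remaining terms. The $b_k(t)$ are
smooth and independent of $m$. For $0\le\theta\le1$ let
$\tau_\theta=t\,[1+\theta(\tau^2/t^2-1)]^{1/2}$, which is a smooth
family of changes of variable near $t=0$. By Eq.~\eqref{eq:rec},
\begin{equation}
  \partial_\theta D_k(\tau_\theta)
  =\tfrac14(\tau^2-t^2)\,D_{k-1}(\tau_\theta)
\end{equation}
as distributions, with $\tau^2-t^2=O(t^4)$. Taylor's formula in
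$\theta$ and $t$ produces terms $t^nD_k(t)$. By dimensional analysis
their coefficients have weight $w=n+2k+1$, and there are finitely many
at each weight. The remainders are smooth multiples of
$t^nD_k(\tau_\theta)$ with larger $w$, integrated over $\theta$.

For $t\ne0$ the distributions $D_k$ are Bessel functions,
\begin{equation}
  D_k(t)=\frac{\operatorname{sgn}t}{8\pi}
  \Bigl(\frac{|t|}{2m}\Bigr)^{k-1}J_{k-1}(m|t|)\;.
\end{equation}
For $k\le0$ they also contain derivatives of $\delta(t)$ of order at
most $1-2k$, which $t^n$ annihilates when $w\ge3$. For such $w$,
$t^nD_k$ is a function bounded by $C|t|^{w-3}(1+m|t|)^\alpha$ for some
$\alpha$. Terms of even weight are even in $t$, and they drop out
because $\Phi$ is odd. For each odd $\ell\ge3$ we conclude that
\begin{equation}
  r_\ell=\Phi-\sum_{w=1,3,\dots,\ell}\Phi_w\quad\text{obeys}\quad
  |r_\ell(t)|\le C|t|^{\ell-1}(1+m|t|)^\alpha
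\label{eq:r}
\end{equation}
on an interval $|t|\le t_0$ independent of $m$.

At fixed $m$ the remainder $r_3$ is of class $C^1$ near zero, so its
contribution to $W(s)$ is continuous at $s=0$. The same Taylor expansion
applies to $\bar\Phi$, in which terms of weight $w\ge4$ are
$O(s^{w-3})$. Equation~\eqref{eq:ren} thus yields the exact formula
\begin{equation}
  j_A=\sigma\omega+j^{(3)}+2\int dt\,\cK(t)\,r_3(t)\;.
\label{eq:exact}
\end{equation}

We claim that $\int dt\,\cK r_\ell=O(\Lambda^{1-\ell})$ in the
regime~\eqref{eq:regime}. Suppose first that $\Lambda=T$. Then
\begin{equation}
  |\partial_t^i(t\cK)|\le C_{in}\,\Lambda^i(1+\Lambda|t|)^{-n}
  \quad\text{for all }i,n\ge0\;.
\label{eq:K}
\end{equation}
Split the integral with a fixed smooth cutoff that is supported in
$|t|<t_0$ and equals one near zero. The inner part is
$O(\Lambda^{1-\ell})$ by Eq.~\eqref{eq:r}. In the outer part every
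Schwartz seminorm of the test function decays faster than any power of
$\Lambda$. By Eq.~\eqref{eq:growth} and the Bessel bound, so does the
integral.

Suppose instead that $\Lambda=m-|\mu|>T$. Choose an even function
$\chi(E)$, smooth on the scale $\Lambda$, that equals one for
$|E|\le m-2\Lambda/3$ and zero for $|E|\ge m-\Lambda/3$. Replace $1-N$
by $(1-\chi)(1-N)$. On the support of $1-\chi$ we have
$|E|-|\mu|\ge\Lambda/3$. There the $i$th derivative of
$1-N-\operatorname{sgn}E$ is bounded by
$C\Lambda^{-i}e^{-(|E|-|\mu|)/2\Lambda}$, however small $T$ is. The new
kernel therefore satisfies Eq.~\eqref{eq:K}, and the previous estimate
applies.

The terms $t^nD_k$ have no spectrum in $|E|<m$. The replacement thus
changes $\int dt\,\cK r_\ell$ by at most $C\int\chi\,d\tr\Pi$, where we
take $\chi\ge0$ and use the positivity of $\Pi$. This is the integral of
$\tr A(t)$ against the Fourier transform of $\chi$, which also satisfies
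Eq.~\eqref{eq:K}. Now $\tr A$ has an expansion in the same terms
$t^nD_k$, and each of them contributes zero. Only remainders of
arbitrarily high weight are left, so the change decays faster than any
power of $\Lambda$. This proves the claim, and $\ell=3$ proves
Eq.~\eqref{eq:main}.

The higher orders have a simple structure. Repeated use of the last
relation in Eq.~\eqref{eq:rec} turns $\Phi_w$ into a finite combination
of $m^{2i}D_{i+(w-1)/2}$. The flat-space pressure is
$P=\int dE\,d_{-1}N$, and $\bar D_2(0)=1/(8\pi^2m^2)$. For $k\ge2$ it
follows that
\begin{equation}
  \int dt\,\cK D_k=\bar D_k(0)-\int dE\,d_kN
  =-\Bigl(-\frac{\partial}{\partial m^2}\Bigr)^{k+1}\bar P\;,\qquad
  \bar P=P+\frac{m^4\ln m^2}{16\pi^2}\;.
\end{equation}
Here $\bar P$ is the pressure including its vacuum part. The left side
shows that these derivatives are finite at $m=0$. For every odd
$\ell\ge3$ we obtain
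\begin{equation}
  j_A=\sigma\omega+j^{(3)}+\sum_{w=5,7,\dots,\ell}\ \sum_{i\ge0}
  V_{w,i}\;m^{2i}
  \Bigl(\frac{\partial}{\partial m^2}\Bigr)^{i+(w+1)/2}\bar P
  +O(\Lambda^{1-\ell})\;.
\label{eq:all}
\end{equation}
The inner sums are finite. The $V_{w,i}$ are local geometric vectors of
weight $w$, determined by Eq.~\eqref{eq:series} and independent of $m$,
$T$, and $\mu$.

\section{Chiral Gap Effect and the Gravitational Anomaly}
\label{sec:gap}

Consider a point with $a=q=\cC=0$, such as the center of a static star
in which the gas rotates. To linear order in $\omega$,
Eq.~\eqref{eq:main} reads
\begin{equation}
  j_A=\Bigl[\sigma+\Bigl(\frac R{12}+\frac{R_{00}}2\Bigr)\sigma'
  -\frac{R_{00}}{3}m^2\sigma''\Bigr]\omega\;.
\label{eq:gap}
\end{equation}
The geometries of Ref.~\cite{FF} have $R_{00}=0$ on the axis. We then
recover Eq.~\eqref{eq:FF}, and see that the shift $m^2\to m^2+R/12$
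holds at this order for any $m/T$ and $\mu/T$. If $R_{00}\ne0$, no
purely geometric mass shift reproduces Eq.~\eqref{eq:gap}, because
$m^2\sigma''/\sigma'$ is not constant. The difference matters even at
$m=0$. If the curvature is sourced by nonrelativistic matter, then
$R_{00}=R/2$ and the correction is four times that in
Eq.~\eqref{eq:FF}. For radiation it is nonzero although $R=0$.

Our formula also describes the crossover between the limits $m\to0$ and
$T\to0$, which were observed not to commute in Ref.~\cite{FF}. At
$\mu=0$ the factor $-4\pi^2\sigma'$ equals one for $m=0$ and is
exponentially small for $m\gg T$. The error bound holds throughout this
range.

At $m=0$ we have $j^{(3)}=X/24\pi^2$. For
$R_{\mu\nu}=\frac14Rg_{\mu\nu}$ this is
$[(\omega^2+3a^2+R/4)\omega+2Ba]/24\pi^2$, which agrees with
Refs.~\cite{Khakimov,Ambrus} once the conventions are matched. Since we
have not used the anomaly, it provides a check for a general Ricci
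tensor. The Killing and Bianchi identities give
\begin{align}
  \nabla\cdot(Y+2R_{00}\omega)
  &=2B^{ij}R_{i0j0}-2R_{ij}a^i\omega^j\;,\notag\\
  \nabla\cdot(V_0-2R_{00}\omega)
  &=B^{ij}R_{ij}+2R_{ij}a^i\omega^j\;.
\end{align}
The sum is $\nabla\cdot X=2E_{ij}B^{ij}$, with $E_{ij}$ the electric
part of the Weyl tensor. So $\nabla\cdot j^{(3)}=E_{ij}B^{ij}/12\pi^2$.
Up to the orientation convention, this equals
$\epsilon^{\mu\nu\rho\lambda}R_{\mu\nu}{}^{\alpha\beta}
R_{\rho\lambda\alpha\beta}/384\pi^2$, the known anomaly~\cite{Kimura}.

A second check tests the mass dependence away from the axis. Take
$\mathbb R_t\times\mathbb R_z\times S$, where $S$ has spherical topology
and metric $dr^2+\varrho(r)^2d\phi^2$. Let the gas rotate with speed
$v=\Omega\varrho<1$. The transverse part of the Dirac Hamiltonian,
multiplied by $\gamma^3$, is invertible, commutes with $H$, and
anticommutes with $\Sigma^z$. The total flux through $S$ should
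therefore vanish. Write $\gamma=(1-v^2)^{-1/2}$ and $v_r=dv/dr$. Then
$\omega=\gamma^2v_r$, $a^2=v^2\omega^2$, $R=-2v_{rr}/v$, and
\begin{equation}
  V_0^z=-\tfrac12\gamma^2\partial_r(Rv)\;,\qquad
  V_1^z=\bigl(\omega^2/\gamma^2-2R\gamma^2v^2\bigr)\omega\;.
\end{equation}
Since $T$ and $\mu$ are proportional to $\gamma$, Eq.~\eqref{eq:j3}
becomes
\begin{equation}
  v\,j^{(3)z}=\frac1{12}\frac{d}{dr}\Bigl[\gamma^2(Rv^2+v_r^2)\sigma'
  -2\gamma^4v^2v_r^2(\sigma'-m^2\sigma'')\Bigr]\;.
\end{equation}
The bracket takes the same value at the two poles, so the third-order
flux vanishes for every mass.

\section{Exact Current on the Rotation Axis}
\label{sec:axis}

In the setting of Ref.~\cite{FF} no expansion is necessary. Let the
spacetime be static and axisymmetric, let $x$ lie on the axis, and take
$K=\partial_t+\omega\,\partial_\phi$ with $\partial_t$ normalized at
$x$. As used in Ref.~\cite{FF}, the rotation acts at $x$ only on the
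spin. Thus $A(t)=e^{i\omega t\Sigma^z/2}A_0(t)$, where $A_0$ and its
measure $\Pi_0$ refer to $\partial_t$. The occupation number becomes
$n_F(E-\mu-\omega\Sigma^z/2)$. Axial symmetry makes $\Pi_0$ commute with
$\Sigma^z$, and time reversal gives $\tr(\Sigma^z\Pi_0)=0$.

In Eq.~\eqref{eq:ren} the factor $e^{i\omega s\Sigma^z/2}$ multiplies
both the two-point function and the subtraction. It produces an extra
term, $\sin(\omega s/2)$ times the subtracted trace. That trace is at
most logarithmic in $s$, by the expansion of Sec.~\ref{sec:rem} applied
to $\tr A_0$, so the term vanishes in the limit. Subtracting the
vanishing current of the static gas leaves a convergent integral,
\begin{equation}
  j_A^z=\frac12\int\Bigl[n_F\Bigl(E-\mu-\frac\omega2\Bigr)
  -n_F\Bigl(E-\mu+\frac\omega2\Bigr)\Bigr]d\tr\Pi_0(E)\;.
\label{eq:axis}
\end{equation}
This is half the difference between the static charge densities at
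chemical potentials $\mu\pm\omega/2$. The rule is familiar in flat
space~\cite{Vilenkin,PTZflat}, and here it holds at any curvature. It
shows that the current on the axis never flows against $\omega$.

For $\mathbb R_t\times\mathbb R_z\times S$ it gives
\begin{equation}
  j_A^z=\frac12\int\frac{dp_z}{2\pi}\int d\nu(\lambda)
  \Bigl[N\Bigl(\varepsilon-\frac\omega2\Bigr)
  -N\Bigl(\varepsilon+\frac\omega2\Bigr)\Bigr]\;,\qquad
  \varepsilon=\sqrt{p_z^2+\lambda^2+m^2}\;,
\end{equation}
where $\nu$ is the local density of the absolute Dirac eigenvalues on
$S$. For a sphere and a hyperbolic plane of radius $L$ it is,
respectively~\cite{CH},
\begin{equation}
  d\nu=\sum_{l\ge1}\frac{l}{\pi L^2}\,
  \delta\Bigl(\lambda-\frac lL\Bigr)d\lambda\;,\qquad
  d\nu=\frac{\lambda}{\pi}\coth(\pi L\lambda)\,d\lambda\;.
\end{equation}

On the sphere, with $\mu=0$ and $|\omega|<2/L$, the current vanishes
exponentially as $T\to0$ even for $m=0$. The $R$ term of
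Eq.~\eqref{eq:FF} therefore cannot be continued to zero temperature in
either order of limits. For large $L$ the Euler-Maclaurin formula gives
the linear response
$\sigma+R\sigma'/12-R^2\sigma''/240+\cdots$. A mass shift would give
$+R^2\sigma''/288$, so even in this geometry the chiral gap relation
holds only to first order in $R$.

\section{Axial Current around Rotating Compact Objects}
\label{sec:kerr}

Reference~\cite{FF} used the gravitational Chern-Simons current as a
proxy for $j_A$ in the Kerr metric. The anomaly fixes the current only
up to a conserved one, a freedom analyzed for Kerr in
Ref.~\cite{Frolov}. Equation~\eqref{eq:main} determines the equilibrium
current directly.

For a spatial vector $v$ in vacuum, the Killing identity gives
$\nabla_v\omega=-Bv-2(a\cdot v)\omega+(a\cdot\omega)v$. Setting $v=a$,
we find
\begin{equation}
  X=Y=(\omega^2-a^2)\omega+2(a\cdot\omega)a-2\nabla_a\omega\;.
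\label{eq:vac}
\end{equation}
For a Kerr metric of mass $M$ and angular momentum $J$, with
$K=\partial_t$, the Ernst potential~\cite{Ernst} supplies
\begin{equation}
  a+i\omega=\frac{\nabla\mathcal E}{2\operatorname{Re}\mathcal E}\;,
  \qquad\mathcal E=1-\frac{2M}{r+i(J/M)\cos\theta}\;.
\end{equation}
Together with Eq.~\eqref{eq:main}, these give the current outside the
ergosphere for any spin and any fermion mass.

The result is shorter to linear order in the rotation, where we also let
the gas rotate, $K=\partial_t+\Omega\,\partial_\phi$. With $f=1-2M/r$,
the acceleration is radial, $a^2=M^2/(r^4f)$, and the radial orthonormal
component of the vorticity is
$\omega_{\hat r}=(\Omega-2J/r^3)\cos\theta/\sqrt f$.
Equation~\eqref{eq:vac} gives
$X_{\hat r}=3a^2\omega_{\hat r}-12MJ\cos\theta/(r^6\sqrt f)$. Through
third order, the radial coordinate component of the current is then
\begin{equation}
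  \frac{j_A^r}{\cos\theta}=\Bigl(\Omega-\frac{2J}{r^3}\Bigr)
  \Bigl[\sigma-\frac{a^2}{2}(\sigma'-m^2\sigma'')
  -\frac{a^2}{3}m^4\sigma'''\Bigr]
  +\frac{2MJ}{r^6}(\sigma'-m^2\sigma'')\;,
\label{eq:kerr}
\end{equation}
with $T$ and $\mu$ proportional to $f^{-1/2}$.

At $m=\mu=0$ the temperature-independent part of this expression is
\begin{equation}
  \frac{j^{(3)r}}{\cos\theta}
  =\frac{M^2}{8\pi^2r^4f}\Bigl(\Omega-\frac{2J}{r^3}\Bigr)
  -\frac{MJ}{2\pi^2r^6}\;.
\end{equation}
It falls off as $r^{-4}$ if $\Omega\ne0$ and as $r^{-6}$ if $\Omega=0$.
The Chern-Simons current in Boyer-Lindquist coordinates falls off as
$r^{-5}$~\cite{FF}. No choice of $\Omega$ makes the two agree. Moreover,
Eq.~\eqref{eq:kerr} is purely dipolar for every fermion mass, so at this
order a slowly rotating equilibrium gas shows no collimation. These
statements do not cover nonequilibrium states, such as that of an
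evaporating black hole.

\section{Conclusions}

We have obtained the equilibrium axial current of a free Dirac field
through third order in gradients, for arbitrary mass and chemical
potential and with no condition on the curvature. Three mass derivatives
of the flat-space conductivity determine all the third-order
coefficients. The expansion is asymptotic to every order, uniformly
between the massless and the cold massive regimes. The chiral gap
relation holds at first order in the curvature under the assumptions of
Ref.~\cite{FF}, and a general spacetime adds terms with the Ricci
tensor, its curl, the acceleration, and the magnetic Weyl tensor.

We have not evaluated the general geometric vectors beyond third order,
and we have included neither interactions nor electromagnetic fields.
Both of these would be needed for quantitative applications to compact
stars and heavy-ion collisions.

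\end{document}
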